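\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[margin=1in]{geometry}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{claim}[definition]{Claim}
\newtheorem{fact}[definition]{Fact}
\newtheorem{problem}[definition]{Problem}
\setlist[enumerate]{label=(\roman*)}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\col}{\mathrm{col}}

\begin{document}
\title{\bf\Large Counting the colorings of hypergraphs\\ with large positive codegree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A $k$-coloring of an $r$-uniform hypergraph assigns distinct colors to the vertices of each edge. Liu, Ma, Wang and Zhu found the minimum positive codegree that forces such a coloring to be unique. For all $k\ge r\ge2$ and every $M\ge2$, we determine the exact threshold that forces fewer than $M$ colorings; their theorem is the case $M=2$. This gives the maximum number of colorings throughout the range in which that number is bounded.

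We also determine the smaller threshold above which all $k$-colorings are Kempe equivalent, namely $\max\{\frac{k-r+1}{k+6},\frac{3k-3r+1}{3k},\frac{k-r}{k-1}\}$ for $k\ge3$. Above it, a coloring is unique if and only if every two of its classes induce a connected graph. This extends Bollob\'as' second theorem on uniquely colorable graphs to hypergraphs, where two phase transitions appear.
\end{abstract}

\section{Introduction}

We regard an \textbf{$r$-graph} $\HH$ as a family of $r$-subsets, called edges, of a finite set $V(\HH)$. Its \textbf{shadow} $\partial\HH$ consists of the $(r-1)$-sets that lie in an edge. For $S\in\partial\HH$ put $N_\HH(S)\coloneqq\{v\colon S\cup\{v\}\in\HH\}$. The \textbf{minimum positive codegree}, introduced in~\cite{BLP21}, is
\[
\delta^+_{r-1}(\HH)\coloneqq\min\{|N_\HH(S)|\colon S\in\partial\HH\}.
\]
Two vertices are \textbf{adjacent} if some edge contains both. This defines the \textbf{shadow graph} of $\HH$, and the words clique and connected always refer to this graph. A \textbf{$k$-coloring} of $\HH$ is a proper $k$-coloring of the shadow graph, and $\HH$ is \textbf{$k$-partite} if it has one. Two colorings are \textbf{equivalent} if they differ by a renaming of the colors. We write $\col_k(\HH)$ for the number of equivalence classes, and call $\HH$ \textbf{uniquely $k$-colorable} if $\col_k(\HH)=1$.

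Bollob\'as proved two minimum degree criteria for graphs, both best possible.

\begin{theorem}[Bollob\'as~\cite{Bol78}]\label{THM:Bol}
A $k$-partite graph $G$ on $n$ vertices is uniquely $k$-colorable in each of the following cases.
\begin{enumerate}
\item $\delta(G)>\frac{3k-5}{3k-2}n$.
\item $\delta(G)>\frac{k-2}{k-1}n$, and in some $k$-coloring every two classes induce a connected graph.
\end{enumerate}
\end{theorem}

Liu, Ma, Wang and Zhu extended the first criterion to hypergraphs.

\begin{theorem}[Liu--Ma--Wang--Zhu~\cite{LMWZ24}]\label{THM:LMWZ}
For $k\ge r\ge2$, an $n$-vertex $k$-partite $r$-graph $\HH$ without isolated vertices is uniquely $k$-colorable whenever
\[
\delta^+_{r-1}(\HH)>\max\left\{\frac{k-r+1}{k+2},\ \frac{3k-3r+1}{3k-2}\right\}n,
\]
and this constant is best possible.
\end{theorem}

In this work we describe what happens below this threshold. For an integer $s=ak+b\ge0$ with $0\le b<k$, let $f_k(s)\coloneqq(k!)^a\,b!$. Thus $f_k(s)=s!$ for $s\le k$.

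\begin{theorem}\label{THM:main}
Let $k\ge r\ge2$ and $M\ge2$ be integers. Let $p\coloneqq\lceil\log_2M\rceil$, let $s$ be the least integer with $f_k(s)\ge M$, and put
\[
\Phi_{k,r}(M)\coloneqq\max\left\{\frac{k-r+1}{k+s},\ \frac{(2p+1)(k-r)+1}{(2p+1)(k-1)+1}\right\}.
\]
If $\HH$ is an $n$-vertex $k$-partite $r$-graph without isolated vertices and $\delta^+_{r-1}(\HH)>\Phi_{k,r}(M)\,n$, then $\col_k(\HH)<M$. The constant is optimal for all $k$, $r$ and $M$.
\end{theorem}

\noindent\textbf{Remarks.}
\begin{itemize}
\item For $M=2$ we have $p=1$ and $s=2$, which is Theorem~\ref{THM:LMWZ}. Our proof uses neither that theorem nor Theorem~\ref{THM:Bol}.
\item Equivalently, for $\frac{k-r}{k-1}<\gamma\le\frac{k-r+1}{k}$, the maximum of $\col_k(\HH)$ over all $r$-graphs without isolated vertices and with $\delta^+_{r-1}(\HH)\ge\gamma|V(\HH)|$ is exactly $\max\{2^P,f_k(Q)\}$, where
\[
P=\left\lfloor\frac{k-r+1-k\gamma}{2((k-1)\gamma-(k-r))}\right\rfloor
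\quad\text{and}\quad
Q=\left\lfloor\frac{k-r+1}{\gamma}\right\rfloor-k.
\]
The two terms can alternate. For $(k,r)=(7,6)$ the maximum jumps to $2,6,8,24,32$ as $\gamma$ decreases through $\frac29,\frac15,\frac8{43},\frac2{11},\frac{12}{67}$.
\item The range of $\gamma$ cannot be extended downwards. For $k>r$, the balanced complete $(k-1)$-partite $r$-graph has positive codegree $\frac{k-r}{k-1}n$ and exponentially many $k$-colorings. For graphs, the complexity of finding and counting colorings under a linear minimum degree condition was studied by Edwards~\cite{Edw86}.
\end{itemize}

The main step of the proof is a structural statement that holds in the whole range.

\begin{theorem}\label{THM:common}
Let $k>r\ge2$, and let $\HH$ be an $n$-vertex $k$-partite $r$-graph without isolated vertices such that $\delta^+_{r-1}(\HH)>\frac{k-r}{k-1}n$. Then there are $k-r$ nonempty sets that are color classes of every $k$-coloring of $\HH$. With any smaller constant, there may be no such set at all.
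\end{theorem}

Our next result lowers the threshold of Theorem~\ref{THM:LMWZ} under a condition that every uniquely colorable hypergraph satisfies. A \textbf{Kempe change} swaps two colors on one component of the graph induced by their classes. Two colorings are \textbf{Kempe equivalent} if a sequence of such changes turns one into the other.

\begin{theorem}\label{THM:Kempe}
Let $k\ge r\ge2$ with $k\ge3$, and put
\[
\Lambda_{k,r}\coloneqq\max\left\{\frac{k-r+1}{k+6},\ \frac{3k-3r+1}{3k},\ \frac{k-r}{k-1}\right\}.
\]
Let $\HH$ be an $n$-vertex $k$-partite $r$-graph without isolated vertices such that $\delta^+_{r-1}(\HH)>\Lambda_{k,r}\,n$. Then all $k$-colorings of $\HH$ are Kempe equivalent. Consequently, if in some $k$-coloring every two classes induce a connected graph, then $\HH$ is uniquely $k$-colorable. The constant is optimal for both conclusions.
\end{theorem}

We have $\Lambda_{k,r}<\Phi_{k,r}(2)$ for all $k$ and $r$. The first term is the maximum for $k\le\frac{9r-3}{8}$, the third for $k\ge\frac{3r-1}{2}$, and the second in between. For $r=2$ only the third term occurs, and we recover Theorem~\ref{THM:Bol}(ii).

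\medskip
\noindent\textbf{Constructions.} Given a graph $F$ with positive integer weights, replace each vertex by an independent set whose size is its weight, and take the $r$-graph of all $r$-cliques of this blow-up. We use four choices of $F$. In each of them every edge of $F$ lies in an $r$-clique, so the shadow graph is the blow-up itself. Write $\vee$ for the join, let $d\coloneqq k-r$, and let $m\ge1$ be an integer.

\begin{enumerate}[label=(\Alph*)]
\item\label{con:A} Let $F=(p+1)K_2\vee K_{k-2}$, with weight $m$ on the matching and $(2p+1)m$ on $K_{k-2}$. Then $n=((2p+1)(k-1)+1)m$, and there are $2^p$ inequivalent $k$-colorings. An $(r-1)$-clique with at most one vertex in the matching has degree $((2p+1)d+1)m$, and any other has degree $(2p+1)(d+1)m$.

\item\label{con:B} For $s=ak+b$ with $0\le b<k$, let $F$ be the disjoint union of $aK_k$ and $2K_b\vee K_{k-b}$, with all weights $m$. Then $n=(k+s)m$, and there are $f_k(s)$ inequivalent $k$-colorings. Every clique lies in a $k$-clique, so $\delta^+_{r-1}\ge(d+1)m$.

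\item\label{con:C} For $k\ge3$ let $F=(K_3\times K_3)\vee K_{k-3}$. Here $K_3\times K_3$ has vertex set $[3]^2$, and two vertices are adjacent if they differ in both coordinates. Give these nine vertices weight $m$ and the others weight $am$, where $a\in\{1,3\}$. An $(r-1)$-clique with $3-j$ vertices in $[3]^2$ has degree $(j^2+a(d+1-j))m$. Hence $\delta^+_{r-1}/n$ is at least $\frac{d+1}{k+6}$ for $a=1$, and at least $\frac{3d+1}{3k}$ for $a=3$.

\item\label{con:D} For $k>r$ let $F$ have vertices $(i,i)$ of weight $m$ and $(i,0),(0,i)$ of weight $1$, for $i\in[k-1]$, again adjacent if they differ in both coordinates. Each vertex is adjacent to all but one of the vertices $(i,i)$. Hence $\delta^+_{r-1}\ge dm$, while $n=(k-1)(m+2)$.
\end{enumerate}

Constructions~\ref{con:A} and~\ref{con:B} prove the optimality in Theorem~\ref{THM:main}; for $p=1$ and $s=2$ they are the examples of~\cite{LMWZ24}. In~\ref{con:C} and~\ref{con:D} the two coordinates give inequivalent $k$-colorings, where each vertex of $K_{k-3}$ in~\ref{con:C} gets its own color. In either coloring every two classes induce a connected graph, so Kempe changes only rename colors. (Products of cliques are standard examples of this behavior; see~\cite{Moh06}.) In~\ref{con:D} the two colorings share no class. Letting $m\to\infty$ proves the optimality in Theorems~\ref{THM:common} and~\ref{THM:Kempe}.

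\medskip
As in~\cite[Corollary~1.4]{LMWZ24}, which is the case $M=2$ below, bounds for other degrees follow. Let $\delta_i^+(\HH)$ be the least number of edges containing an $i$-set, taken over the $i$-sets that lie in an edge.

\begin{corollary}\label{COR:i}
Let $k\ge r>i\ge1$, and let $\HH$ be an $n$-vertex $k$-partite $r$-graph without isolated vertices such that $\delta_i^+(\HH)>\binom{k-i}{r-i}\big(\frac{\gamma n}{k-i}\big)^{r-i}$.
\begin{enumerate}
\item If $\gamma=\Phi_{k,i+1}(M)$, then $\col_k(\HH)<M$.
\item If $k\ge3$ and $\gamma=\Lambda_{k,i+1}$, then all $k$-colorings of $\HH$ are Kempe equivalent.
\end{enumerate}
Each bound is optimal whenever the maximum defining $\gamma$ is attained by its first term.
\end{corollary}

Section~\ref{SEC:main} contains the proofs of Theorems~\ref{THM:main} and~\ref{THM:common}. Theorem~\ref{THM:Kempe} and Corollary~\ref{COR:i} are proved in Section~\ref{SEC:Kempe}, and Section~\ref{SEC:remarks} lists some questions.

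\section{Proof of Theorem~\ref{THM:main}}\label{SEC:main}

We first merge vertices that no coloring distinguishes. We then find $k-r$ vertices that are adjacent to all others. Deleting all such vertices leaves a hypergraph whose uniformity equals its number of colors, and its colorings can be counted edge by edge.

Two tools come from earlier work. The exchange argument in Fact~\ref{FACT:basic}(ii) is the idea behind~\cite[Proposition~2.2]{LMWZ24}. Induction on links is used in~\cite{LMWZ24}, and induction on the number of colors in~\cite{Bol78}.

\subsection{Preliminaries}

Throughout, $d\coloneqq k-r$. We abbreviate $S\cup\{v\}$ and $S\setminus\{v\}$ to $S+v$ and $S-v$. The set of vertices adjacent to $u$ is $N(u)$. The \textbf{link} of a set $S$ is $\{e\setminus S\colon S\subseteq e\in\HH\}$.

\begin{definition}
Let $k\ge r\ge1$ and $\delta>0$. A \textbf{$(k,r,\delta)$-system} consists of a nonempty $r$-graph $\HH$ on a set $V$ without isolated vertices, a weight function $w\colon V\to\mathbb{R}_{>0}$, and a nonempty family $\CC$ of $k$-colorings of $\HH$, such that
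\begin{enumerate}[label=(\alph*)]
\item $w(N_\HH(S))\ge\delta$ for every $S\in\partial\HH$, and
\item any two distinct vertices get different colors in some member of $\CC$.
\end{enumerate}
We write $n\coloneqq w(V)$, and call the system \textbf{dense} if $dn<(k-1)\delta$.
\end{definition}

Let $\HH$ be an $n$-vertex $r$-graph without isolated vertices, and let $\CC$ be a nonempty family of its $k$-colorings. Identify two vertices if every member of $\CC$ gives them the same color, and weight each new vertex by the number of vertices it represents. Edges map to $r$-sets, and every set in the new shadow is the image of a set in $\partial\HH$. We therefore obtain a $(k,r,\delta^+_{r-1}(\HH))$-system of total weight $n$, called the \textbf{quotient} by $\CC$. Inequivalent members of $\CC$ remain inequivalent in it.

\begin{fact}\label{FACT:basic}
The following hold in every $(k,r,\delta)$-system.
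\begin{enumerate}
\item At most one vertex is adjacent to all vertices of a given $(k-1)$-clique.
\item If $w(A)<\delta$, then for every edge $e$ there is an edge that contains $e\setminus A$ and avoids $A$.
\end{enumerate}
\end{fact}
\begin{proof}
Part (i) follows from (b). For (ii), replace a vertex $v\in e\cap A$ by a vertex of $N_\HH(e-v)\setminus A$, which exists by (a), and repeat.
\end{proof}

Colorings will be restricted to $N(u)$ without comment; they use at most $k-1$ colors there, and (b) is preserved. In particular, for $r\ge2$ the link of any vertex $u$ is a $(k-1,r-1,\delta)$-system on $N(u)$.

A system with $r=1$ has $\delta\le n$ and is not dense. For $r\ge2$ put $\tau\coloneqq(n-\delta)/(r-1)$. The system is dense if and only if $\delta>d\tau$, and in that case
\begin{equation}\label{equ:tau}
n=\delta+(r-1)\tau>(k-1)\tau .
\end{equation}
Let $h(u)\coloneqq w(V\setminus N(u))$. We call $u$ \textbf{central} if $h(u)\le\tau$, and \textbf{remote} otherwise.

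\begin{proposition}\label{PROP:descent}
Consider a dense $(k,r,\delta)$-system and a vertex $u$.
\begin{enumerate}
\item If $d\ge1$ and $u$ is remote, then its link is a dense $(k-1,r-1,\delta)$-system on $N(u)$.
\item If $d\ge1$ and $u$ is central, then $\HH[N(u)]$ is a dense $(k-1,r,\delta-h(u))$-system on $N(u)$.
\item Every two adjacent vertices lie in a common $k$-clique.
\end{enumerate}
\end{proposition}
\begin{proof}
(i) When $r=2$ we have $h(u)\le n-\delta=\tau$, so here $r\ge3$. Since $w(N(u))-\delta<(r-2)\tau$, the link has a smaller value of $\tau$. It has the same $d$ and $\delta$, so it is dense.

(ii) We have $\delta-h(u)>(d-1)\tau\ge0$. By Fact~\ref{FACT:basic}(ii) with $A=V\setminus N(u)$, no vertex of $N(u)$ becomes isolated. Condition (a) holds with $\delta-h(u)$. The value of $\tau$ is unchanged, so the first inequality says that the new system is dense.

(iii) This is trivial for $d=0$. Otherwise let $v\in N(u)$. By induction on $k$, the vertex $v$ lies in a $(k-1)$-clique of the system given by (i) or (ii). Add $u$ to this clique.
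\end{proof}

When the uniformity equals the number of colors, we count colorings as follows.

\begin{fact}\label{FACT:count}
Let $e_0,e_1,\dots$ be edges that cover the vertex set $V$ of a $\kappa$-graph $\XX$, and let $j_i\coloneqq|e_i\setminus(e_0\cup\dots\cup e_{i-1})|$. Then
\[
\col_\kappa(\XX)\le\prod_{i\ge1}j_i!\le f_\kappa(|V|-\kappa)\le(|V|-\kappa)!.
\]
\end{fact}
\begin{proof}
Fix the colors on $e_0$. The $j_i$ new vertices of $e_i$ must receive the $j_i$ colors missing from the rest of $e_i$. For the second inequality use $j_i\le\kappa$ and the fact that $a!\,b!\le(a+1)!\,(b-1)!$ for $a\ge b\ge1$.
\end{proof}

\subsection{Three key propositions}

The following propositions are proved in Sections~\ref{SEC:single}--\ref{SEC:count}. The first does not assume that the system is dense.

\begin{proposition}\label{PROP:single}
Consider a $(k,r,\delta)$-system with $k>r\ge1$ whose minimum vertex weight is $\beta$. If some member of $\CC$ has exactly $\ell$ classes of size one, then
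\[
n+\ell\beta\ge\frac{k-1}{d}\,\delta .
\]
\end{proposition}

In a $(\kappa,\kappa,\alpha)$-system, Fact~\ref{FACT:basic}(i) shows that condition (a) just says that all weights are at least $\alpha$. It also shows that the link of a $(\kappa-2)$-subset of an edge is a matching. We call such a link a \textbf{pair link}, and its weight is the total weight of the vertices it covers.

\begin{definition}
Let $\kappa\ge2$ and $0<\alpha\le y$. An \textbf{$(\alpha,y)$-core} of rank $\kappa$ is a $(\kappa,\kappa,\alpha)$-system in which no vertex lies in all edges and every pair link has weight at least $y+\alpha$. If its total weight is $W$, its \textbf{parameters} are
\[
U\coloneqq\frac{y-\alpha}{\alpha}\ge0
\quad\text{and}\quad
C\coloneqq\frac{W-(\kappa-1)y-\alpha}{\alpha}.
\]
\end{definition}

A vertex is \textbf{universal} if it is adjacent to all other vertices. It then forms a class of every coloring.

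\begin{proposition}\label{PROP:core}
Consider a dense $(k,r,\delta)$-system, and let $Q$ be its set of universal vertices.
\begin{enumerate}
\item The set $Q$ contains $d$ vertices of total weight less than $\delta$.
\item Suppose that $\CC$ contains two inequivalent colorings. Then there is a core $\XX$ of rank $k-|Q|$ on $V\setminus Q$, with the inherited weights, colorings and adjacency, whose parameters satisfy
\[
\frac{\delta}{n}\le R(U,C)\coloneqq\frac{d(U+1)+1}{(k-1)(U+1)+1+C}.
\]
\end{enumerate}
\end{proposition}

\begin{proposition}\label{PROP:count}
Let $\XX$ be a core of rank $\kappa$ with parameters $U$ and $C$.
\begin{enumerate}
\item We have $C\ge\kappa-2$.
\item Suppose that $\CC$ contains $M\ge2$ inequivalent colorings. Let $p\coloneqq\lceil\log_2M\rceil$, and let $s_0$ be the least integer with $s_0!\ge M$. Then $\frac{U}{2p}+\frac{C}{s_0}\ge1$.
\item If $|V(\XX)|\ge\kappa+6$, then $C+2U\ge6$.
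\end{enumerate}
\end{proposition}

\subsection{Proofs of Theorems~\ref{THM:main} and~\ref{THM:common}}

Optimality was shown in the introduction. The rest of Theorem~\ref{THM:common} is Proposition~\ref{PROP:core}(i), applied to the quotient by all $k$-colorings.

For $\gamma\ge\frac{d}{k-1}$ and $U,C\ge0$, the inequality $R(U,C)\le\gamma$ reads
\[
(\gamma(k-1)-d)(U+1)+\gamma C\ge1-\gamma .
\]
This is linear with nonnegative coefficients, which gives the following.

\begin{fact}\label{FACT:convex}
Let $\gamma\ge\frac d{k-1}$. If $R\le\gamma$ at two points of $\mathbb{R}_{\ge0}^2$, then $R\le\gamma$ at every point that is coordinatewise at least some convex combination of them.
\end{fact}

\begin{proof}[Proof of Theorem~\ref{THM:main}]
Let $\gamma\coloneqq\Phi_{k,r}(M)$, and note that $\gamma>\frac d{k-1}$. Suppose that $\delta\coloneqq\delta^+_{r-1}(\HH)>\gamma n$ and $\col_k(\HH)\ge M$. The quotient by all $k$-colorings is a dense system; let $V$ be its vertex set.

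If $k=r$, then all weights are at least $\delta$, and Fact~\ref{FACT:count} gives $|V|\ge k+s$. Hence $\delta/n\le\frac1{k+s}\le\gamma$, a contradiction.

Now let $d\ge1$, and take the core from Proposition~\ref{PROP:core}. By Proposition~\ref{PROP:count}(i) and (ii), the point $(U,C)$ is coordinatewise at least a convex combination of $(2p,0)$ and $(0,s_0)$. We have
\[
R(2p,0)=\frac{(2p+1)d+1}{(2p+1)(k-1)+1}\le\gamma
\quad\text{and}\quad
R(0,s_0)=\frac{d+1}{k+s_0}\le\gamma .
\]
For the second inequality, note that $s_0=s$ if $s_0\le k$, while $\frac{d+1}{k+s_0}<\frac{2d}{2k}<\frac d{k-1}$ if $s_0>k$. Fact~\ref{FACT:convex} now gives $\delta/n\le R(U,C)\le\gamma$, a contradiction.
\end{proof}

\subsection{Proof of Proposition~\ref{PROP:single}}\label{SEC:single}

Fix a vertex $v_0$ of minimum weight $\beta$ and a coloring $\varphi\in\CC$. For $A\subseteq V$ put
\[
\widetilde w(A)\coloneqq\begin{cases}w(A)+\beta&\text{if }|A|=1,\\ w(A)&\text{otherwise.}\end{cases}
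\]
Since all weights are at least $\beta$, we have $\widetilde w(A')\le\widetilde w(A)$ whenever $A'\subseteq A$. We must show that the sum of $\widetilde w$ over the classes of $\varphi$ is at least $(k-1)\delta/d$.

\begin{claim}\label{CLAIM:big}
If the system is dense, then $\varphi$ has a class $A$ with $v_0\notin A$ and $\widetilde w(A)\ge\delta/d$.
\end{claim}
\begin{proof}
We use induction on $r$. Suppose first that $v_0$ has a remote neighbor $u$. By Proposition~\ref{PROP:descent}(i) the link of $u$ is dense, with the same $d$ and $\delta$, and $v_0$ has minimum weight in it. The claim follows by induction and the monotonicity of $\widetilde w$.

So assume that all neighbors of $v_0$ are central, as is always the case for $r=2$. By Proposition~\ref{PROP:descent}(iii) there is a $k$-clique $K=\{v_0,\dots,v_{k-1}\}$. Rename colors so that $v_i$ has color $i$ in every member of $\CC$. For $i\in[k-1]$ let $B_i\coloneqq V\setminus N(v_i)$, so that $w(B_i)\le\tau$ and color $i$ appears only in $B_i$.

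By Fact~\ref{FACT:basic}(i), the union of the sets $B_i$ is $V-v_0$. If a vertex $x$ lay in two of them, then
\[
(k-1)\tau\ge\sum_iw(B_i)\ge n-\beta+w(x)\ge n,
\]
contrary to~\eqref{equ:tau}. So these sets partition $V-v_0$, and for every $i$,
\[
w(B_i)+\beta\ge n-(k-2)\tau=\delta-(d-1)\tau\ge\delta/d .
\]
If $B_i=\{v_i\}$ for some $i$, then this is the required class.

Suppose instead that $|B_i|\ge2$ for all $i$. Every $k$-clique meets every $B_i$. If it meets $B_i$ in a single vertex, then this vertex has color $i$ in every member of $\CC$, so it is $v_i$. Hence a $k$-clique through a vertex $z\in B_j-v_j$ consists of two vertices of $B_j-v_j$ and the $k-2$ vertices $v_i$ with $i\in[k-1]\setminus\{j\}$. By Fact~\ref{FACT:basic}(i), it is the only $k$-clique through $z$.

Choose $x'$ of minimum weight in $V\setminus K$, say $x'\in B_j$. Let $K'$ be the $k$-clique through $x'$, and let $x$ be its other vertex in $B_j$. Proposition~\ref{PROP:descent}(iii) gives $N(x)\subseteq K'$. Deleting a suitable vertex from an edge through $x$, we obtain $S\in\partial\HH$ with $x\in S\subseteq K'-x'$. Then $N_\HH(S)\subseteq K'\setminus S$, and this set consists of $x'$ and $d$ of the vertices $v_i$. Each of the latter has weight at most $\tau-w(x')$, because $|B_i|\ge2$. Therefore
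\[
\delta\le w(x')+d(\tau-w(x'))\le d\tau,
\]
which contradicts the assumption that the system is dense.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{PROP:single}]
We use induction on $r$. If the system is not dense, which includes the case $r=1$, there is nothing to prove. Otherwise let $A$ be the class from Claim~\ref{CLAIM:big}. As $v_0$ lies in a $k$-clique, it has a neighbor $u\in A$. The link of $u$ is a $(k-1,r-1,\delta)$-system that contains $v_0$ and avoids $A$. By induction and monotonicity, the classes of $\varphi$ other than $A$ have total $\widetilde w$-value at least $(k-2)\delta/d$. Adding $\widetilde w(A)\ge\delta/d$ completes the proof.
\end{proof}

\subsection{Proof of Proposition~\ref{PROP:core}}

\begin{proof}[Proof of (i)]
We use induction on $k$; the case $d=0$ is trivial. Let $d\ge1$. By Proposition~\ref{PROP:single}, a member of $\CC$ has a class $\{c\}$ of size one. Every vertex lies in a $k$-clique, and every $k$-clique contains $c$. So $c$ is universal and $h(c)=w(c)$.

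Apply Proposition~\ref{PROP:descent} to $c$. The resulting system has vertex set $V-c$, and its universal vertices are universal in $\HH$. If $c$ is remote, induction gives $d$ of them with total weight less than $\delta$. If $c$ is central, it gives $d-1$ of them with total weight less than $\delta-w(c)$, and we add $c$.
\end{proof}

\begin{proof}[Proof of (ii)]
Let $\Delta$ consist of $d$ lightest vertices of $Q$, and put
\[
\alpha\coloneqq\delta-w(\Delta)>0
\quad\text{and}\quad
y\coloneqq\max\big(\{\alpha\}\cup\{w(c)\colon c\in\Delta\}\big).
\]
Let $\HH'$ be the set of edges that avoid $\Delta$. By Fact~\ref{FACT:basic}(ii), every vertex and every adjacent pair outside $\Delta$ lies in an edge of $\HH'$. For $e\in\HH'$ the set $e\cup\Delta$ is a $k$-clique, so it contains $Q$, and Fact~\ref{FACT:basic}(i) gives
\begin{equation}\label{equ:nbhd}
N_\HH(e-v)\subseteq\Delta+v\quad\text{for every }v\in e.
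\end{equation}
Thus every vertex outside $\Delta$ has weight at least $\alpha$, and every vertex of $Q\setminus\Delta$ has weight at least $y$.

Let $\XX\coloneqq\{e\setminus Q\colon e\in\HH'\}$ and $\kappa\coloneqq k-|Q|$. Since $\CC$ contains inequivalent colorings, $V\ne Q$. So $\XX$ is a $(\kappa,\kappa,\alpha)$-system with the same adjacency as $\HH$ on $V\setminus Q$. A vertex in all its edges would be universal, so there is none. In particular $\kappa\ge2$, as a system with one color has only one vertex.

We next check the pair links. Let $e\in\HH'$, and let $u,v\in e\setminus Q$ be distinct. If $y=\alpha$, then already $w(u)+w(v)\ge y+\alpha$. Otherwise $y=w(c)$ for some $c\in\Delta$, and $\delta-w(\Delta-c)=y+\alpha$. If $c\notin N_\HH(e-u)$, then~\eqref{equ:nbhd} gives $w(u)\ge y+\alpha$.

It remains to treat the case $c\in N_\HH(e-u)$. Then $S\coloneqq e-u-v+c$ lies in $\partial\HH$, and $N_\HH(S)\setminus\Delta$ has weight at least $y+\alpha$. For each $x$ in this set, Fact~\ref{FACT:basic}(ii) applied to the edge $S+x$ gives an edge of $\HH'$ containing $e-u-v+x$. Also $x\notin Q$, because $Q\setminus\Delta\subseteq S$. So $x$ is covered by the link of $(e\setminus Q)-u-v$ in $\XX$. Hence $\XX$ is an $(\alpha,y)$-core.

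Finally, let $W$ be the weight of $\XX$. Since $|Q\setminus\Delta|=r-\kappa$, we have
\[
\delta\le dy+\alpha
\quad\text{and}\quad
n-\delta=w(V\setminus\Delta)-\alpha\ge(r-\kappa)y+W-\alpha=(r-1)y+\alpha C .
\]
The last quantity is positive, since $W\ge\kappa\alpha$. As $y=\alpha(U+1)$, these inequalities give $\delta/n\le R(U,C)$.
\end{proof}

\subsection{Proof of Proposition~\ref{PROP:count}}\label{SEC:count}

Let $V\coloneqq V(\XX)$ and $\pi\coloneqq y+\alpha$. The shadow $\partial\XX$ is a $(\kappa,\kappa-1,\pi)$-system on $V$. No coloring has a class of size one, since that vertex would lie in all edges of $\XX$. Proposition~\ref{PROP:single} therefore gives $W\ge(\kappa-1)\pi$. As
\[
\alpha C=W-(\kappa-1)\pi+(\kappa-2)\alpha\quad\text{and}\quad\alpha U=\pi-2\alpha,
\]
this proves (i).

Parts (ii) and (iii) both have the form $C+\mu U\ge\nu$ with $\mu,\nu\ge0$. For fixed $\pi$, the formulas above show that $\alpha(C+\mu U-\nu)$ is an affine function of $\alpha$ that is nonnegative at $\alpha=0$. Let $\beta$ be the minimum weight and $\alpha^*\coloneqq\min\{\beta,\pi/2\}\ge\alpha$. Then $\XX$ is also an $(\alpha^*,\pi-\alpha^*)$-core, and it suffices to prove the inequalities at $\alpha^*$. So we may assume that $U=0$ or that some vertex has weight $\alpha$.

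If $U=0$, then $C\ge|V|-\kappa$. This gives (iii), and by Fact~\ref{FACT:count} also (ii). From now on we scale so that $\alpha=1$ and $y=U+1$, and we fix an edge $K=\{v_0,\dots,v_{\kappa-1}\}$ with $w(v_0)=1$.

Rename colors so that $v_i$ has color $i$ in every member of $\CC$. Let $P(x)$ be the set of colors that $x$ receives in the members of $\CC$. By (b), the only vertex with $P(x)=\{i\}$ is $v_i$.

For $i\in[\kappa-1]$, let $T_i$ be the set of vertices other than $v_0,v_i$ covered by the link of $K-v_0-v_i$. This link splits $T_i$ into pairs. Every $x\in T_i$ has $P(x)=\{0,i\}$, so the sets $T_i$ are pairwise disjoint and avoid $K$. Put
\[
T\coloneqq\bigcup_iT_i,\qquad t\coloneqq|T|/2,\qquad Z\coloneqq V\setminus(K\cup T),\qquad \eta_i\coloneqq y-w(v_i)\le U.
\]
The condition on pair links says that $w(T_i)\ge\eta_i$. Relabel so that $\eta_i>0$ exactly for $i\in[\rho]$. Then $T_i\ne\emptyset$ for $i\in[\rho]$, so $t\ge\rho$. From $C=w(T)+w(Z)-\sum_{i=1}^{\kappa-1}\eta_i$ we get
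\begin{equation}\label{equ:C}
C\ge w(Z)\quad\text{and}\quad C\ge w(T)+w(Z)-\sum_{i=1}^{\rho}\eta_i .
\end{equation}

The next claim shows that all but one of the terms $\eta_i$ are offset by surplus weight in $T$, or by vertices of $Z$ that allow few choices of color.

\begin{claim}\label{CLAIM:pay}
There is a partition $Z=Z_1\cup Z_2\cup Z_3$ with the following properties.
\begin{enumerate}
\item Every vertex of $Z_1$ lies in an edge whose other vertices are in $K\cup T$.
\item The set $Z_2$ splits into $q_2$ pairs, each lying in an edge whose other vertices are in $K\cup T$. Moreover, $q_2=0$ unless $t\ge2$.
\item $U+C\ge2t+q_2+|Z_3|$.
\end{enumerate}
\end{claim}
\begin{proof}
For each $j\in[\rho-1]$ choose one of the pairs $\{x_j,x_j'\}$ of $T_j$, and let $S_j\coloneqq K\setminus\{v_0,v_j,v_{j+1}\}$. The links of $S_j+x_j$ and $S_j+x_j'$ are matchings, which contain $\{x_j',v_{j+1}\}$ and $\{x_j,v_{j+1}\}$ respectively. Let $\mathcal{M}_j$ be the set of all other pairs in these two links. Adding the lower bounds $y+1$ for the two links gives
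\begin{equation}\label{equ:eta}
2\eta_{j+1}\le(w(x_j)-1)+(w(x_j')-1)+\sum_{\{u,u'\}\in\mathcal{M}_j}(w(u)+w(u')).
\end{equation}

Let $u$ be covered by $\mathcal{M}_j$, say in the link of $S_j+x_j$. Then $P(u)\subseteq\{0,j,j+1\}$, and $u\notin\{x_j',v_{j+1}\}$ because the link is a matching. If $j+1\notin P(u)$, then $u$ and $x_j'$ would always have the same color, contrary to (b). Hence
\[
\max P(u)=j+1\quad\text{and}\quad|P(u)|\ge2 .
\]
So $u\in T_{j+1}\cup Z$, and $u$ determines $j$. Also $u$ is not covered by both links, since a vertex adjacent to all of $S_j+x_j+x_j'$ must be $v_{j+1}$. Thus the pairs in $\mathcal{M}\coloneqq\bigcup_j\mathcal{M}_j$ are pairwise disjoint. No pair of $\mathcal{M}_j$ lies inside $T_{j+1}$, as otherwise $x_j$ or $x_j'$ would always have color $j$.

Let $Z_1$ be the set of vertices of $Z$ that $\mathcal{M}$ pairs with a vertex of $T$. Let $Z_2$ be the union of the pairs of $\mathcal{M}$ inside $Z$, and let $Z_3$ be the rest of $Z$. Then (i) and (ii) hold, since $\mathcal{M}$ is empty unless $t\ge\rho\ge2$.

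Now sum~\eqref{equ:eta} over $j\in[\rho-1]$. The terms for $x_j$ and $x_j'$ contribute at most $w(T)-2t$. A pair $\{u,z\}$ with $u\in T$ has weight at most $(w(u)-1)+2w(z)$, so such pairs contribute at most $w(T)-2t+2w(Z_1)$. The other pairs contribute $w(Z_2)$. Therefore
\[
\sum_{i=2}^\rho\eta_i\le w(T)-2t+w(Z_1)+\tfrac12w(Z_2),
\]
which also holds when $\rho\le1$. With~\eqref{equ:C} and $\eta_1\le U$, this gives $U+C\ge2t+\frac12w(Z_2)+w(Z_3)$, and (iii) follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{PROP:count}(iii)]
If $\rho\le2$, then~\eqref{equ:C} gives $C+2U\ge|V|-\kappa\ge6$. If $\rho\ge3$, then Claim~\ref{CLAIM:pay} gives $C+U\ge2t\ge6$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{PROP:count}(ii)]
We choose a sequence of edges for Fact~\ref{FACT:count}. Start with $K$. Add $T$ in $t$ steps of two vertices, then $Z_1$ one vertex at a time, and then $Z_2$ in $q_2$ steps of two vertices. After that, repeatedly add an edge with the least positive number of new vertices.

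Call a step \textbf{big} if it adds at least three vertices. Let $\sigma$ be the total number of vertices added in big steps, and let $q$ be the number of steps that add exactly two. Then $|Z_3|\ge2(q-t-q_2)+\sigma$. Fact~\ref{FACT:count} and Claim~\ref{CLAIM:pay} give
\begin{equation}\label{equ:steps}
M\le2^q\,\sigma!\quad\text{and}\quad U+C\ge2q-q_2+\sigma .
\end{equation}

\textbf{Case 1:} $\sigma>0$. Let the first big step use an edge $e$ with $j\ge3$ new vertices, and let $u,v$ be two of them. Let $Y$ be the set covered by the link of $e-u-v$. Every edge containing $e-u-v$ has at least $j-2\ge1$ new vertices at that moment, and hence at least $j$. So all of $Y$ is new, and $Y\subseteq Z_3$.

Once $e$ has been added, every vertex of $Y$ that is still new lies in an edge with at most two new vertices. Thus all of $Y$ is added before the next big step, and $u,v$ are the only vertices of $Y$ counted by $\sigma$. Since $w(Y)\ge U+2$, we get $w(Z_3)\ge\sigma+U$. So~\eqref{equ:C} gives
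\[
C\ge2q_2+\sigma+U .
\]
Adding this to the second inequality in~\eqref{equ:steps} yields $C\ge q+\sigma$. As $M\le2^q\sigma!\le(q+\sigma)!$, we conclude that $C\ge s_0$.

\textbf{Case 2:} $\sigma=0$. Now $M\le2^q\le(q+1)!$, so $1\le p\le q$ and $s_0\le q+1$. Using~\eqref{equ:steps} and $C\ge w(Z)\ge2q_2$, we obtain
\[
\frac U{2p}+\frac C{s_0}\ge\frac U{2q}+\frac C{q+1}
=\frac{U+C}{2q}+\frac{(q-1)\,C}{2q(q+1)}
\ge1+\frac{(q-3)\,q_2}{2q(q+1)} .
\]
The right side is at least $1$, because either $q_2=0$ or $q\ge t+q_2\ge3$.
\end{proof}

\section{Proofs for Theorem~\ref{THM:Kempe} and Corollary~\ref{COR:i}}\label{SEC:Kempe}

A graph is $(j-1)$-degenerate if each of its nonempty subgraphs has a vertex of degree at most $j-1$. We use the following result.

\begin{theorem}[Las Vergnas--Meyniel~\cite{LM81}]\label{THM:LM}
All proper $j$-colorings of a $(j-1)$-degenerate graph are Kempe equivalent.
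\end{theorem}

Renaming colors can always be achieved by Kempe changes. The next proof records which classes of two colorings intersect, as is done in~\cite[Section~2.5]{LMWZ24}.

\begin{proposition}\label{PROP:small}
Let $\XX$ be a core of rank $\kappa$ with $\CC=\{\varphi,\vartheta\}$. If $|V(\XX)|\le\kappa+5$, then $\varphi$ and $\vartheta$ are Kempe equivalent.
\end{proposition}
\begin{proof}
Let $B$ be the bipartite graph whose sides are the colors of $\varphi$ and the colors of $\vartheta$, and which has an edge $\varphi(x)\vartheta(x)$ for each $x\in V(\XX)$. By (b), this identifies $V(\XX)$ with $E(B)$. Edges of $\XX$ become perfect matchings of $B$, so every edge of $B$ lies in a perfect matching. No vertex of $\XX$ lies in all edges, so $B$ has minimum degree at least two.

Each component $B'$ of $B$ has equal sides, say of size $j$. The nonnegative numbers $|E(B')|-j$ sum to at most $5$, so $|E(B')|\le j+5$. Rename the colors of $\vartheta$ so that, for each component, $\varphi$ and $\vartheta$ use the same $j$ colors on $E(B')$. These colors occur nowhere else, so the components can be treated separately. Let $G'$ be the graph on $E(B')$ that joins two edges when they lie in a common perfect matching of $B'$. It contains the corresponding part of the shadow graph. By Theorem~\ref{THM:LM}, it suffices to show that $G'$ is $(j-1)$-degenerate.

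Suppose that $|E(B')|\le2j+1$. The graph $B'$ has no bridge, since a bridge would lie in all perfect matchings or in none. So $B'$ is a cycle, or consists of three internally disjoint paths between two vertices. In both cases some vertex of degree at most three lies on all cycles, and a perfect matching is determined by its edge at that vertex. Hence $G'$ is a union of at most three $j$-cliques. A vertex in only one of them has degree $j-1$. The other vertices are pairwise adjacent, so there are at most $j$ of them. Thus $G'$ is $(j-1)$-degenerate.

Otherwise $2j+2\le|E(B')|\le\min\{j+5,j^2\}$, so $B'$ is $K_{3,3}$ minus an edge. Then $G'$ is a $4$-cycle with a triangle attached along each of its edges, which is $2$-degenerate.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM:Kempe}]
Suppose that $\delta\coloneqq\delta^+_{r-1}(\HH)>\Lambda_{k,r}n$ and that $\varphi,\vartheta$ are not Kempe equivalent. The quotient by $\{\varphi,\vartheta\}$ is dense. Let $\XX$ be the $(\alpha,y)$-core given by Proposition~\ref{PROP:core}, with rank $\kappa$ and weight $W$.

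A Kempe change in $\XX$ is a Kempe change in the quotient, and it lifts to a sequence of Kempe changes in $\HH$. After renaming, $\varphi$ and $\vartheta$ agree on the universal vertices. So their restrictions to $\XX$ are not Kempe equivalent, and Proposition~\ref{PROP:small} gives $|V(\XX)|\ge\kappa+6$. By Proposition~\ref{PROP:count}(iii),
\[
C+2U\ge6 .
\]

We also claim that $C\ge2$. For $\kappa\ge4$ this follows from Proposition~\ref{PROP:count}(i). Otherwise, since $|V(\XX)|\le\kappa^2$ by (b), we have $\kappa=3$ and $|V(\XX)|=9$. Every vertex then has at most four neighbors, of total weight at least $y+\alpha$. Summing over the vertices gives $4W\ge9(y+\alpha)$. Together with $W\ge9\alpha$, this yields
\[
W=\tfrac89W+\tfrac19W\ge2(y+\alpha)+\alpha,
\]
that is, $C\ge2$.

Hence $(U,C)$ is coordinatewise at least a convex combination of $(0,6)$ and $(2,2)$. Since $R(0,6)=\frac{d+1}{k+6}$ and $R(2,2)=\frac{3d+1}{3k}$, Fact~\ref{FACT:convex} gives $\delta/n\le\Lambda_{k,r}$, a contradiction.

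Finally, if every two classes of a coloring induce a connected graph, then Kempe changes only rename its colors. This gives the second conclusion. Optimality was shown in the introduction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{COR:i}]
Let $\mathcal{G}$ consist of the $(i+1)$-subsets of edges of $\HH$. It has the same shadow graph as $\HH$. For $S\in\partial\mathcal{G}$, the link of $S$ in $\HH$ is a $(k-i)$-partite $(r-i)$-graph on $N_{\mathcal{G}}(S)$. By Maclaurin's inequality it has at most $\binom{k-i}{r-i}\big(|N_{\mathcal{G}}(S)|/(k-i)\big)^{r-i}$ edges. So $\delta^+_i(\mathcal{G})>\gamma n$, and Theorems~\ref{THM:main} and~\ref{THM:Kempe} apply to $\mathcal{G}$.

In Construction~\ref{con:B}, and in Construction~\ref{con:C} with $a=1$, all weights are $m$ and every clique lies in a $k$-clique. Hence $\delta^+_i\ge\binom{k-i}{r-i}m^{r-i}$, which proves the optimality.
\end{proof}

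\section{Concluding remarks}\label{SEC:remarks}

Theorem~\ref{THM:main} settles the counting problem wherever the answer is bounded. For $k>r$ and positive codegree at most $\frac{k-r}{k-1}n$, the number of colorings can be exponential in $n$, and our method does not give the rate of growth.

\begin{problem}
Let $k>r\ge2$ and $0<\gamma\le\frac{k-r}{k-1}$. Determine the exponential growth rate of the maximum of $\col_k(\HH)$ over $n$-vertex $r$-graphs without isolated vertices and with $\delta^+_{r-1}(\HH)\ge\gamma n$.
\end{problem}

Theorem~\ref{THM:Kempe} gives the threshold for a single Kempe class. Between $\frac{k-r}{k-1}$ and $\Lambda_{k,r}$ the number of classes is bounded by Theorem~\ref{THM:main}, but we have not determined its maximum.

\begin{problem}
For $k<\frac{3r-1}{2}$ and $M\ge3$, determine the positive codegree threshold that forces fewer than $M$ Kempe classes of $k$-colorings.
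\end{problem}

\end{document}
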